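\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}

\newcommand{\kb}{\Bbbk}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\SBim}{\mathbb{S}\mathrm{Bim}}
\newcommand{\un}[1]{\underline{#1}}

\title{\textbf{Serre Duality and a Lifting Lemma}}
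\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of C.~Li's Serre duality theorem for the homotopy category of dihedral Soergel bimodules. It rests on one lemma, proved by a short induction: every map from a Soergel bimodule to a standard bimodule $R_x$ lifts to the Bott--Samelson bimodule of a reduced word for $x$. The braid relations for Rouquier complexes and relative Serre duality also follow from this lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

A Serre functor exchanges the two arguments of $\Hom$ at the cost of a dual. For Hecke categories this functor comes from a braid, and so it ties a homological symmetry to a symmetry of link invariants.

\subsection{History}

The full twist was identified with the Serre functor of category $\mathcal{O}$ in \cite{BBM04,MS08}. Gorsky, Hogancamp, Mellit and Nakagane \cite{GHMN19} proved the analogous statement for Soergel bimodules of type $A$, categorifying a theorem of K\'alm\'an \cite{Kal09}. They also proposed a relative version for every finite Coxeter system $(W,S)$ with a realization $\hf$. It involves the following objects.

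\begin{itemize}
\item $R$ is the graded polynomial ring of $\hf$, and $B_s=R\otimes_{R^s}R(1)$ for $s\in S$.
\item For $I\subset S$, $\SBim(\hf,W_I)$ is the full subcategory of graded $R$-bimodules generated by the $B_s$, $s\in I$, under tensor products, shifts, finite sums and summands. We put $\K_I=K^b(\SBim(\hf,W_I))$ and $\K=\K_S$.
\item $\FT_I$ is the tensor square of the Rouquier complex \cite{Rou04} of the longest element of $W_I$. We put $\FT=\FT_S$ and $\FT_{S/I}=\FT_I^{-1}\otimes_R\FT$.
\end{itemize}

\begin{conjecture}[Relative Serre Duality, \cite{GHMN19}]\label{conj}
The left and right adjoints $\pi_L,\pi_R$ of the inclusion $\K_I\to\K$ satisfy $\pi_R(X)\simeq\pi_L(\FT_{S/I}\otimes_RX)$ for all $X\in\K$.
\end{conjecture}

Ho and P.~Li \cite{HL25} proved this for Weyl groups, using graded sheaves on flag varieties. C.~Li \cite{Li} proved it for dihedral groups and deduced Serre duality. He computed partial traces of indecomposable bimodules with the diagrammatic Ext calculus of \cite{Li25}. Sandvik \cite{San26} then proved the conjecture for all finite Coxeter groups. He adapted the argument of Ho and P.~Li to the recollement formalism of Achar, Riche and Vay \cite{ARV20}, which he applies to Abe's bimodules by way of their double leaves basis \cite{Abe21}.

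\subsection{Main Results}

Let $W=I_2(m)$, and let $\hf$ be a symmetric realization over a commutative ring $\kb$ satisfying \cref{as1,as2} below. These assumptions are among those of \cite{Li}. We give a new proof of the main theorem of that paper.

\begin{theorem}[Serre Duality]\label{main}
For $X,Y\in\K$ there are homotopy equivalences
\[
\uHom(X,Y)\simeq\uHom(Y,\FT^{-1}\otimes_RX)^\vee\simeq\uHom(\FT\otimes_RY,X)^\vee ,
\]
natural in $X$ and $Y$, both of complexes of left $R$-modules and of complexes of right $R$-modules.
\end{theorem}

Here $\uHom$ is the complex of bimodule maps and $\vee$ is the $R$-linear dual. The duals for the left and right actions are naturally isomorphic, by \eqref{twoduals}. The relative statement is a formal consequence of the absolute one.

\begin{theorem}[Relative Serre Duality]\label{relative}
For every $I\subset S$ the adjoints $\pi_L,\pi_R$ exist, and naturally in $X\in\K$,
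\[
\pi_R(X)\simeq\pi_L(\FT_{S/I}\otimes_RX)\simeq\pi_L(X\otimes_R\FT_{S/I}).
\]
\end{theorem}

The key step is \cref{lift}, the lifting property stated in the abstract. It implies that the negative Rouquier complex of $x$ represents the functor of maps into the standard bimodule $R_x$, up to shift. \cref{main} then reduces to two observations: $R$ has no nonzero maps to $R_x$ for $x\neq e$, and a Bott--Samelson bimodule with fewer than $\ell(w_0)$ factors has none to $R_{w_0}$.

\begin{remark}
The proof starts from the definition of $B_s$ and assumes no theorem about Soergel bimodules, not even the braid relations. In particular it needs no diagrammatics, higher Hochschild cohomology, classification of indecomposables, Hom formula, double leaves basis, recollement or geometry. We do not reprove the explicit partial trace formulas of \cite{Li}, or the link homology computation there.
\end{remark}

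\begin{remark}
Several of the ideas have earlier sources.
\begin{itemize}
\item \cref{represent} is a form of the main technical result of Libedinsky and Williamson \cite{LW14}, whose approach uses support filtrations and Soergel's Hom formula.
\item The induction in \cref{lift} is Libedinsky's light leaves construction \cite{Lib08}, reduced to a surjectivity statement. That the morphism of \cref{standard}(d) is the essential input to such arguments was made clear by Abe \cite{Abe21}.
\item Frobenius extensions of dihedral invariant rings, and their use in constructing that morphism, are treated by Elias \cite{Eli16}.
\item Cancelling a Rouquier complex against one half of the full twist is the mechanism of \cite{BBM04,HL25}. Ho and P.~Li also deduce the relative statement formally from the absolute one, by an $\infty$-categorical argument. Ours is the usual comparison of Serre functors \cite{BK89}.
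\end{itemize}
Our contribution is the short direct route from the lifting property to the theorems.
\end{remark}

\subsection{Outline}

\begin{itemize}
\item \cref{sec2} fixes the realization and carries out the computations with polynomials.
\item \cref{sec3} proves the lifting lemma and applies it to Rouquier complexes.
\item \cref{sec4} proves \cref{main,relative}.
\item \cref{sec5} explains when the same proof applies to other finite Coxeter groups.
\end{itemize}

\section{Preliminaries}\label{sec2}

Let $W=\langle s,t\mid s^2=t^2=(st)^m=e\rangle$ with $2\le m<\infty$. Let $S=\{s,t\}$, and let $w_0$ be the longest element. Every statement about $s$ also applies to $t$.

\begin{definition}
A \emph{symmetric realization} consists of a free $\kb$-module $V$ of finite rank, roots $\alpha_s,\alpha_t\in V^*$ and coroots $\alpha_s^\vee,\alpha_t^\vee\in V$, subject to the following conditions.
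\begin{enumerate}[(1)]
\item For $r\in S$ we have $\langle\alpha_r^\vee,\alpha_r\rangle=2$, and $r(\lambda)=\lambda-\langle\alpha_r^\vee,\lambda\rangle\alpha_r$ defines an action of $W$ on $V^*$.
\item $\langle\alpha_s^\vee,\alpha_t\rangle=\langle\alpha_t^\vee,\alpha_s\rangle$. Call this element $-[2]$.
\item $[m]=0$, where $[0]=0$, $[1]=1$ and $[j+1]=[2][j]-[j-1]$.
\end{enumerate}
We put $R=\mathrm{Sym}(V^*)$, with $V^*$ in degree $2$.
\end{definition}

\begin{assumption}\label{as1}
The roots $\alpha_s,\alpha_t$ are linearly independent, and there are fundamental weights $\rho_s,\rho_t\in V^*$, so that $\langle\alpha_r^\vee,\rho_{r'}\rangle=\delta_{rr'}$.
\end{assumption}

\begin{assumption}\label{as2}
The elements $[1],\dots,[m-1]$ are invertible in $\kb$.
\end{assumption}

\subsection{Notation}

\begin{itemize}
\item $MN=M\otimes_RN$ and $M(1)_d=M_{d+1}$. A boxed term of a complex lies in cohomological degree $0$.
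\item $\Hom(M,N)$ is the graded bimodule of bimodule maps of all degrees. Morphisms in $\K$ are the classes of bidegree $(0,0)$ in the cohomology of $\uHom$. We put $\HH^0(X)=\uHom(R,X)$.
\item $\BS(\un w)=B_{s_1}\cdots B_{s_n}$ for a word $\un w=(s_1,\dots,s_n)$.
\item The \emph{standard bimodule} $R_x$ is the left module $R$ with right action $f\cdot g=f\,x(g)$. Thus $R_xR_y=R_{xy}$.
\item $\omega$ exchanges the left and right actions. It reverses tensor products and fixes $B_s$.
\end{itemize}

\subsection{Dihedral Invariants}

Let $r_0,r_1,r_2,\dots$ be the sequence $s,t,s,\dots$. Put $\lambda_0=\rho_t$ and $\lambda_j=r_j\lambda_{j-1}$. Then
\begin{equation}\label{orbit}
\lambda_{j-1}-\lambda_j=[j]\,\alpha_{r_j}\qquad(j\ge1).
\end{equation}
This is clear for $j=1$, and inductively
$\langle\alpha^\vee_{r_{j+1}},\lambda_j\rangle=\langle\alpha^\vee_{r_{j-1}},\lambda_{j-1}\rangle+[2][j]=-[j-1]+[2][j]=[j+1]$.

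\begin{lemma}\label{faithful}
For each $w\ne e$ there is a $\lambda\in V^*$ such that $\lambda-w\lambda$ is not a zero divisor in $R$.
\end{lemma}
\begin{proof}
By symmetry we may assume $w=r_j\cdots r_1$ with $1\le j\le m$. By \eqref{orbit}, $\rho_t-w\rho_t$ is a combination of $\alpha_s$ and $\alpha_t$ in which $\alpha_t$ has coefficient $[1]+[3]+\dots+[2n-1]=[n]^2$, where $n=\lceil j/2\rceil<m$. This coefficient is a unit, so no nonzero scalar kills $\rho_t-w\rho_t$. By McCoy's theorem, a polynomial killed by no nonzero scalar is not a zero divisor.
\end{proof}

Taking $w=s$ shows that $\alpha_s$ is not a zero divisor. So we have the $R^s$-linear Demazure operator $\partial_s\colon R\to R^s$, $f\mapsto(f-sf)/\alpha_s$.

Let $A\subset A'$ be commutative rings. An $A$-linear map $\tau\colon A'\to A$ is a \emph{Frobenius trace} if $A'$ is free of finite rank over $A$ and $f\mapsto\tau(f\,\cdot)$ is an isomorphism $A'\to\Hom_A(A',A)$. In that case
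\begin{equation}\label{frobend}
A'\otimes_AA'\to\End_A(A'),\qquad f\otimes g\mapsto f\circ\tau\circ g
\end{equation}
is an isomorphism of $A'$-bimodules. A composite of Frobenius traces is a Frobenius trace.

We use one criterion. Suppose that $A'=A[\rho]$, where $\rho$ is a root of a monic polynomial of degree $n$ over $A$. Suppose also that $\tau(\rho^i)=0$ for $i<n-1$ and that $\tau(\rho^{n-1})$ is a unit. Then the spanning set $1,\rho,\dots,\rho^{n-1}$ has an invertible Gram matrix $(\tau(\rho^{i+j}))$. Hence it is a basis, and $\tau$ is a Frobenius trace.

\begin{proposition}\label{frobenius}
\begin{enumerate}[(a)]
\item $\partial_s\colon R\to R^s$ is a Frobenius trace, and $R=R^s\oplus R^s\rho_s$.
\item For either reduced word $(s_1,\dots,s_m)$ of $w_0$, the operator $\partial_{s_1}\cdots\partial_{s_m}$ is a Frobenius trace $R\to R^W$.
\end{enumerate}
\end{proposition}
\begin{proof}
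(a) We have $R=R^s[\rho_s]$, and $\rho_s$ is a root of $(u-\rho_s)(u-s\rho_s)\in R^s[u]$. Since $\partial_s1=0$ and $\partial_s\rho_s=1$, the criterion applies.

(b) By (a) and symmetry, it suffices to show that $\tau=\partial_{r_{m-1}}\cdots\partial_{r_1}$ restricts to a Frobenius trace $R^s\to R^W$.

Every linear form is a combination of $\rho_s,\rho_t$ plus an invariant form, so $R=R^W[\rho_s,\rho_t]$. Write $\alpha_s=2\rho_s-[2]\rho_t+\kappa_s$ and $\alpha_t=2\rho_t-[2]\rho_s+\kappa_t$ with $\kappa_s,\kappa_t$ invariant. The element
\[
\rho_s^2-[2]\rho_s\rho_t+\rho_t^2+\kappa_s\rho_s+\kappa_t\rho_t=-\rho_s\,s(\rho_s)+\rho_t^2+\kappa_t\rho_t
\]
is fixed by $s$, and by symmetry also by $t$. Thus $\rho_s$ satisfies a monic quadratic equation over $R^W[\rho_t]$, and $R=R^W[\rho_t]+R^W[\rho_t]\rho_s$. Comparing with (a) gives $R^s=R^W[\rho_t]$.

The reflection $r_j$ permutes the list $\lambda_0,\dots,\lambda_{j-2}$ and sends $\lambda_{j-1}$ to $\lambda_j$. Since $\lambda_m=\lambda_{m-1}$, both $r_m$ and $r_{m+1}$ permute the list $\lambda_0,\dots,\lambda_{m-1}$. So $\rho_t$ is a root of $\prod_{j<m}(u-\lambda_j)\in R^W[u]$.

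The complete symmetric polynomials satisfy $h_n(\dots,a)-h_n(\dots,b)=(a-b)h_{n-1}(\dots,a,b)$. Together with \eqref{orbit}, this gives $\partial_{r_j}h_n(\lambda_0,\dots,\lambda_{j-1})=[j]\,h_{n-1}(\lambda_0,\dots,\lambda_j)$. Therefore
\[
\tau(\rho_t^n)=[1][2]\cdots[m-1]\;h_{n-m+1}(\lambda_0,\dots,\lambda_{m-1})\in R^W .
\]
This is zero for $n<m-1$ and a unit for $n=m-1$, so the criterion applies.
\end{proof}

\subsection{Dualities}

Call a graded bimodule \emph{admissible} if it is finitely generated projective on each side and its two $R^W$-actions agree. Soergel bimodules are admissible by \cref{frobenius}(a). For admissible $M$, composition with a fixed Frobenius trace $R\to R^W$ gives natural isomorphisms
\begin{equation}\label{twoduals}
\Hom_{\text{left }R}(M,R)\cong\Hom_{R^W}(M,R^W)(-2m)\cong\Hom_{\text{right }R}(M,R).
\end{equation}
They respect the bimodule structures $(a\phi b)(v)=\phi(avb)$. We write $M^\vee$ for this bimodule. It is admissible, and $M^{\vee\vee}\cong M$.

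Put $M^*=\omega(M^\vee)$. Then $(MN)^*\cong N^*M^*$, and $M^{**}\cong M$ naturally by \eqref{twoduals}. Let $X\in\K$, and let $M,N$ be bounded complexes of arbitrary graded bimodules. The tensor-Hom adjunction gives natural isomorphisms of complexes of \emph{left} $R$-modules
\begin{equation}\label{adj}
\uHom(MX,N)\cong\uHom(M,NX^*),\qquad\uHom(MX^*,N)\cong\uHom(M,NX).
\end{equation}

\subsection{Rank One}

By \eqref{frobend} we have $B_s\cong\End_{R^s}(R)(-1)\cong B_s^*$, so $*$ preserves each $\K_I$. The identity operator corresponds to $c_s=\rho_s\otimes1-1\otimes s\rho_s$, as one checks by evaluating on $1$ and $\rho_s$. So the multiplication map $\mu\colon B_s\to R(1)$ is dual to the bimodule map $\eta\colon R(-1)\to B_s$, $1\mapsto c_s$. The elementary Rouquier complexes are
\[
F_s=\Big[\,\boxed{B_s}\xrightarrow{\mu}R(1)\Big],\qquad E_s=\Big[R(-1)\xrightarrow{\eta}\boxed{B_s}\,\Big]\cong F_s^* .
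\]
Both are fixed by $\omega$. Define $p_s(f\otimes g)=f\,s(g)$. Since $1\otimes1$ and $c_s$ form a left basis of $B_s$, the sequence
\begin{equation}\label{ses}
0\to R(-1)\xrightarrow{\eta}B_s\xrightarrow{p_s}R_s(1)\to0
\end{equation}
is exact. It splits on each side, so it stays exact after tensoring with any bimodule.

\begin{lemma}\label{rankone}
Define $\sigma\colon B_s(1)\to B_sB_s$ by $f\otimes g\mapsto f\otimes1\otimes g$.
\begin{enumerate}[(a)]
\item $(p_s\otimes1)\sigma\colon B_s(1)\to R_sB_s(1)$ is an isomorphism.
\item $E_sB_s\simeq B_s(1)$ and $E_sF_s\simeq R\simeq F_sE_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $R_s=R$ as an $(R,R^s)$-bimodule. By (a) and \eqref{ses}, $B_sB_s$ is the direct sum of the images of the injections $\eta\otimes1$ and $\sigma$. Hence $\sigma\colon B_s(1)\to E_sB_s$ is a homotopy equivalence.

The complex $E_sF_s[1]$ is the cone of $1\otimes\mu\colon E_sB_s\to E_s(1)$. The composite $(1\otimes\mu)\sigma$ is the inclusion of the degree $0$ term of $E_s(1)$, whose cone is homotopy equivalent to $R[1]$. Thus $E_sF_s\simeq R$. Applying $\omega$ gives $F_sE_s\simeq R$.
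\end{proof}

\section{Lifting}\label{sec3}

For a word $\un w=(s_1,\dots,s_n)$ with product $w$, put
\[
p_{\un w}=p_{s_1}\otimes\dots\otimes p_{s_n}\colon\BS(\un w)\to R_w(n).
\]
Since $\Hom$ contains maps of all degrees, we omit grading shifts until \cref{represent}.

\begin{lemma}\label{standard}
\begin{enumerate}[(a)]
\item $\Hom(R_x,R_y)=0$ for $x\ne y$.
\item $\Hom(\BS(\un w),R_x)=0$ unless $x$ is the product of a subword of $\un w$.
\item If $\un w$ is a reduced word for $w$, then $\Hom(\BS(\un w),R_w)$ is free of rank one with basis $p_{\un w}$.
\item If $\un w,\un w'$ are reduced words for the same element, there is a map $\phi\colon\BS(\un w)\to\BS(\un w')$ with $p_{\un w'}\phi=p_{\un w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $1$ under a map $R_x\to R_y$ is killed by $x\lambda-y\lambda=x(\lambda-x^{-1}y\lambda)$ for all $\lambda\in V^*$. So (a) follows from \cref{faithful}.

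Tensoring the sequences \eqref{ses} gives a filtration of $\BS(\un w)$ with one subquotient $R_y$ for each subword, where $y$ is the product of the subword. The top quotient is $p_{\un w}$ and corresponds to the whole word. Together with (a), this proves (b) and (c).

For (d), only $w_0$ has two reduced words. Consider the bimodule maps
\[
R\otimes_{R^W}R\xrightarrow{\ \iota_{\un w}\ }\BS(\un w)\xrightarrow{\ \theta\ }\End_{R^W}(R),
\]
where $\iota_{\un w}(f\otimes g)=f\otimes1\otimes\dots\otimes1\otimes g$ and $\theta(f_0\otimes\dots\otimes f_m)$ is the operator $f_0\partial_{s_1}f_1\cdots\partial_{s_m}f_m$. Their composite is an isomorphism by \cref{frobenius}(b) and \eqref{frobend}. The map $\phi=\iota_{\un w'}(\theta\iota_{\un w})^{-1}\theta$ sends $1\otimes\dots\otimes1$ to $1\otimes\dots\otimes1$. By (c), $p_{\un w'}\phi$ is a multiple of $p_{\un w}$, and evaluating on this element shows that they are equal.
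\end{proof}

\begin{lemma}[Lifting]\label{lift}
Let $B$ be a Soergel bimodule and $\un x$ a reduced word for $x$. Then every map $B\to R_x$ lifts along $p_{\un x}\colon\BS(\un x)\to R_x$.
\end{lemma}
\begin{proof}
By \cref{standard}(d), for given $B$ and $x$ the claim does not depend on the choice of $\un x$. We may assume that $B$ is a Bott--Samelson bimodule. We induct on its number of factors, treating all $x$ at once. The case $B=R$ is \cref{standard}(a).

Suppose the claim holds for $B$. By \eqref{adj}, the claim for $BB_s$ says that every $f\colon B\to R_xB_s$ lifts along $p_{\un x}\otimes1\colon\BS(\un x)B_s\to R_xB_s$.

\emph{Case $xs>x$.} From \eqref{ses} we have the exact sequence
\begin{equation}\label{sesx}
0\to R_x\xrightarrow{1\otimes\eta}R_xB_s\xrightarrow{1\otimes p_s}R_{xs}\to0 .
\end{equation}
The word $\un xs$ is reduced, and $p_{\un xs}=(1\otimes p_s)(p_{\un x}\otimes1)$. By induction, $(1\otimes p_s)f=p_{\un xs}g$ for some $g\colon B\to\BS(\un x)B_s$. Then $f-(p_{\un x}\otimes1)g$ takes values in the submodule $R_x$. By induction again, it equals $(1\otimes\eta)p_{\un x}h$ for some $h\colon B\to\BS(\un x)$. So $g+(1\otimes\eta)h$ lifts $f$.

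\emph{Case $xs<x$.} Choose $\un x=\un ys$, with $\un y$ a reduced word for $y=xs$. By \cref{rankone}(a), the composite
\[
\BS(\un y)B_s\xrightarrow{1\otimes\sigma}\BS(\un x)B_s\xrightarrow{p_{\un x}\otimes1}R_xB_s
\]
is $p_{\un y}\otimes1$ followed by an isomorphism $R_yB_s\cong R_xB_s$. By the first case, applied to $y$, the map $f$ lifts along this composite. Hence it lifts along $p_{\un x}\otimes1$.
\end{proof}

\begin{corollary}\label{exact}
Let $B,B'$ be Soergel bimodules.
\begin{enumerate}[(a)]
\item If $xs>x$, then \eqref{sesx} stays exact under $\Hom(B,-)$.
\item $\Hom(B,B')$ is admissible.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The functor is left exact. Surjectivity follows from \cref{lift}, because $p_{\un xs}$ factors through $1\otimes p_s$.

(b) We have $\Hom(BB_s,R_x)\cong\Hom(B,R_xB_s)$ and $R_xB_s\cong R_{xs}B_s$. So by (a), the left module $\Hom(BB_s,R_x)$ is an extension of $\Hom(B,R_x)$ and $\Hom(B,R_{xs})$, in one order or the other. By induction, every $\Hom(\BS(\un w),R_x)$ is free of finite rank. Hence $\Hom(B,B')\cong\Hom(B(B')^*,R)$ is finitely generated projective on the left. Applying $\omega$ gives the same on the right. The two $R^W$-actions agree because they agree on $B'$.
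\end{proof}

Thus $\uHom(X,Y)$ is a bounded complex of admissible bimodules for all $X,Y\in\K$. A quasi-isomorphism between such complexes is a homotopy equivalence on each side, and so its dual is again a quasi-isomorphism.

For $\un x=(s_1,\dots,s_n)$ put $E_{\un x}=E_{s_1}\cdots E_{s_n}$ and $F_{\un x}=F_{s_1}\cdots F_{s_n}$. By \eqref{ses}, $p_{\un x}$ defines a chain map $E_{\un x}\to R_x(n)$.

\begin{proposition}\label{represent}
If $\un x$ is a reduced word for $x$, then for every $X\in\K$ the induced map
\[
\uHom(X,E_{\un x})\to\uHom\big(X,R_x(\ell(x))\big)
\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
We induct on $\ell(x)$, the case $x=e$ being trivial. Write $\un x=\un ys$. Up to shifts, the map factors as
\[
\uHom(X,E_{\un y}E_s)\to\uHom(X,R_yE_s)\to\uHom(X,R_{ys}).
\]
By \eqref{adj}, the first arrow is the map $\uHom(XF_s,E_{\un y})\to\uHom(XF_s,R_y)$, which is a quasi-isomorphism by induction. The cone of the second is $\uHom(X,C)$, where $C$ is the three-term complex \eqref{sesx} for $y$. This cone has a finite filtration whose subquotients are shifts of the complexes $\Hom(X^i,C)$. These are acyclic by \cref{exact}(a).
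\end{proof}

By Yoneda's lemma, $E_{\un x}$ depends up to homotopy equivalence only on $x$. Applying $*$ gives the same for $F_{\un x}$. These are Rouquier's braid relations \cite{Rou04}, and we now write $E_x$ and $F_x$. We have $E_xE_y\simeq E_{xy}$ when the lengths add, and $E_x^*\simeq F_{x^{-1}}$ is inverse to $E_x$ by \cref{rankone}(b). In particular $\FT=F_{w_0}F_{w_0}$ has inverse
\[
T:=\FT^{-1}=E_{w_0}E_{w_0}.
\]

\begin{lemma}\label{generate}
Let $\mathcal T\subset\K$ be a full triangulated subcategory closed under summands and grading shifts. If $\mathcal T$ contains every $E_x$, then $\mathcal T=\K$.
\end{lemma}
\begin{proof}
We may take $\mathcal T$ to be the smallest such subcategory. If $xs>x$, then $E_{xs}$ is the cone of a map $E_x(-1)\to E_xB_s$, so $E_xB_s\in\mathcal T$. If $xs<x$, then $E_xB_s\simeq E_{xs}E_sB_s\simeq E_{xs}B_s(1)$, which lies in $\mathcal T$ by the previous case. Hence $\mathcal TB_s\subset\mathcal T$. Since $R\in\mathcal T$, it contains all Soergel bimodules, and therefore all bounded complexes of them.
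\end{proof}

\section{Serre Duality}\label{sec4}

\subsection{The Unit Object}

\begin{lemma}\label{vanish}
As complexes of $R$-modules,
\begin{enumerate}[(a)]
\item $\HH^0(E_x)\simeq0$ for $x\ne e$;
\item $\HH^0(E_{w_0}E_x)\simeq0$ for $x\ne w_0$, and $\HH^0(T)\simeq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \cref{represent} and \cref{standard}(a).

For (b), \eqref{adj} and \cref{represent} give a left $R$-linear quasi-isomorphism
\[
\HH^0(E_{w_0}E_x)\cong\uHom(F_{x^{-1}},E_{w_0})\to\uHom\big(F_{x^{-1}},R_{w_0}(m)\big).
\]
The degree $0$ term of $F_{x^{-1}}$ is the Bott--Samelson bimodule of a reduced word for $x^{-1}$. Its other terms are sums of shifts of shorter Bott--Samelson bimodules. By \cref{standard}(b), the last complex is therefore zero if $x\ne w_0$. If $x=w_0$, then by \cref{standard}(c) it is a single copy of $R$, generated in bidegree $(0,0)$.
\end{proof}

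Fix a homotopy equivalence $\mathrm{tr}\colon\HH^0(T)\to R$. For $Z\in\K$, applying $\HH^0$ to morphisms and then composing with $\mathrm{tr}$ defines a left $R$-linear chain map
\[
\Phi_Z\colon\uHom(Z,T)\to\uHom_R\big(\HH^0(Z),\HH^0(T)\big)\to\HH^0(Z)^\vee .
\]

\begin{proposition}\label{unit}
$\Phi_Z$ is a quasi-isomorphism for every $Z\in\K$.
\end{proposition}
\begin{proof}
The map $\Phi_Z$ is natural in $Z$ and compatible with shifts and cones. By \cref{generate} it suffices to take $Z=E_x$.

If $x=e$, then $\Phi_Z=\mathrm{tr}$. If $x\ne e$, the target is contractible by \cref{vanish}(a). For the source, note that $E_{w_0}\simeq E_{w_0x^{-1}}E_x$. Hence
\[
\uHom(E_x,T)\cong\HH^0(E_{w_0}E_{w_0}E_x^*)\simeq\HH^0(E_{w_0}E_{w_0x^{-1}}),
\]
and this is contractible by \cref{vanish}(b).
\end{proof}

\subsection{Final Computation}

\begin{proof}[Proof of \cref{main}]
By \eqref{adj} and \cref{unit}, we have a left $R$-linear quasi-isomorphism
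\[
\Psi_{X,Y}\colon\ \uHom(Y,TX)\cong\uHom(YX^*,T)\xrightarrow{\ \Phi\ }\HH^0(YX^*)^\vee\cong\uHom(X,Y)^\vee .
\]
It is natural in $X$ and $Y$ at the level of chain maps. Right multiplication by a homogeneous $a\in R$ is a chain map $Y\to Y(\deg a)$, and it induces the right action of $a$ on both $\uHom(Y,TX)$ and $\uHom(X,Y)$. So by naturality $\Psi_{X,Y}$ is also right $R$-linear. Being a quasi-isomorphism of bounded complexes of admissible bimodules, it is a homotopy equivalence on each side.

Its dual gives $\uHom(X,Y)\simeq\uHom(Y,\FT^{-1}X)^\vee$. Since $T\,\FT\simeq R$, the map $\Psi_{\FT\,Y,\,X}$ gives
\[
\uHom(X,Y)\simeq\uHom(X,T\,\FT\,Y)\simeq\uHom(\FT\,Y,X)^\vee .\qedhere
\]
\end{proof}

We also recover the centrality of the full twist, which Elias and Hogancamp \cite{EH24} proved in the diagrammatic setting.

\begin{corollary}\label{central}
$\FT\,X\simeq X\,\FT$, naturally in $X\in\K$.
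\end{corollary}
\begin{proof}
The reverse of a reduced word for $w_0$ is again a reduced word for $w_0$, so $\omega(T)\simeq T$. Applying $\omega$ to $\Psi$ gives a natural quasi-isomorphism $\uHom(Y,XT)\to\uHom(X,Y)^\vee$. By Yoneda's lemma, $TX\simeq XT$ naturally in $X$. Now tensor with $\FT$ on both sides.
\end{proof}

\subsection{Relative Serre Duality}

Everything from \cref{standard} onward applies equally to $W_I$, with its own longest element in place of $w_0$. So we also have the quasi-isomorphisms $\Psi$ for $\K_I$ and $\FT_I$. The adjoints $\pi_L,\pi_R$ were constructed in \cite[Appendix A]{GHMN19}; we include a proof that they exist over our ring $\kb$.

\begin{proof}[Proof of \cref{relative}]
Let $\mathcal T$ consist of those $X\in\K$ for which the functor $\Hom_\K(-,X)$ on $\K_I$ is representable. It is closed under both shifts, and under cones by the five lemma. It is closed under summands because idempotents split in $\K_I$. (The bounded homotopy category of an idempotent complete additive category is idempotent complete \cite[Theorem 2.8]{BS01}.)

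If $x\in W_I$, then $E_x\in\K_I\subset\mathcal T$. If $x\notin W_I$, then $\Hom_\K(-,E_x)$ vanishes on $\K_I$ by \cref{represent} and \cref{standard}(b), so again $E_x\in\mathcal T$. By \cref{generate}, $\mathcal T=\K$. So $\pi_R$ exists, and $\pi_L(X)=\pi_R(X^*)^*$ is a left adjoint.

For $Z\in\K_I$ and $X\in\K$ we have quasi-isomorphisms
\[
\uHom(Z,\FT^{-1}X)\xrightarrow{\ \Psi\ }\uHom(X,Z)^\vee\longrightarrow\uHom(\pi_LX,Z)^\vee\xleftarrow{\ \Psi\ }\uHom(Z,\FT_I^{-1}\pi_LX),
\]
where the middle one is induced by the unit $X\to\pi_LX$. On cohomology they are natural in $Z$ and $X$. Yoneda's lemma gives
\[
\pi_R(\FT^{-1}X)\simeq\FT_I^{-1}\pi_L(X)\simeq\pi_L(\FT_I^{-1}X).
\]
The second equivalence holds because tensoring with $\FT_I^{-1}$ is an autoequivalence of both $\K$ and $\K_I$. Replacing $X$ by $\FT\,X$ gives $\pi_R(X)\simeq\pi_L(\FT_{S/I}X)$.

Finally, $\omega$ preserves $\K_I$, so it commutes with $\pi_L$ and $\pi_R$. It fixes $\FT_{S/I}$ by \cref{central}. Applying $\omega$ therefore gives $\pi_R(X)\simeq\pi_L(X\,\FT_{S/I})$.
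\end{proof}

\section{Remarks about the General Case}\label{sec5}

The dihedral hypothesis entered only through \cref{faithful}, \cref{frobenius} and the list of reduced words in \cref{standard}(d). Let $(W,S)$ be any finite Coxeter system, with a realization satisfying the following conditions.
\begin{enumerate}[(i)]
\item For each $s\in S$ there is a $\rho_s\in V^*$ with $\langle\alpha_s^\vee,\rho_s\rangle=1$.
\item The conclusion of \cref{faithful} holds.
\item If $|I|=2$ or $I=S$, then the product of Demazure operators along any reduced word for the longest element of $W_I$ is a Frobenius trace $R\to R^{W_I}$.
\end{enumerate}
Then \cref{main,relative} hold with the same proofs, writing $\ell(w_0)$ for $m$. The only addition is in \cref{standard}(d). Any two reduced words for an element are joined by braid moves, and for each move one tensors the rank two map $\phi$ with identity maps.

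For the geometric representation over $\mathbb R$, conditions (i) and (ii) are clear and (iii) is classical; see \cite[Theorem 4.2]{EKLP23}. So \cref{conj} for these realizations also has an elementary proof. Sandvik's theorem \cite{San26} covers further realizations, including unfaithful ones, and we do not recover those cases.

\end{document}
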